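\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\fd}{f_{\rm discrete}}
\newcommand{\fc}{f_{\rm comp}}
\newcommand{\fB}{f_{\rm Bass}}

\title[Optimal error bounds for discrete Bass models]{Optimal error bounds for the compartmental limit of discrete Bass models on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC[2020] Primary: 91D30, Secondary: 34C12, 60J27, 92D25}

\begin{document}

\begin{abstract}
We compare the discrete Bass model on an arbitrary finite network with the corresponding compartmental (mean-field) model. Suppose that the influence of any single peer on a node is at most $\delta$ times the external influence on that node. We show that the compartmental model then overestimates the expected fraction of adopters by a factor of at most $1+\delta/e$, at all times. Among networks with time-dependent rates, this factor is optimal for every $\delta$. Even for constant rates, $1/e=0.367\ldots$ cannot be replaced by $0.323$.

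A second estimate requires no relation between the rates. It shows that on an undirected graph with homogeneous consumers, the maximal error of the Bass formula is of exact order $1/d_{\rm H}$, where $d_{\rm H}$ is the harmonic mean of the degrees. For $M$ consumers in $K$ homogeneous groups, we obtain the rate $1/M$ of Fibich, Golan, and Schochet with an explicit constant that is independent of $K$, and we extend this rate to groups without external influence. We also answer their question on whether mild heterogeneity always slows down the diffusion.
\end{abstract}

\maketitle

\section{Introduction}

New products spread through a population by advertising and by word of mouth. The standard description of this process is the model of Bass~\cite{Bass}, in which the fraction of adopters $\fB(t;p,q)$ solves
\begin{equation}\label{eq:Bass}
f'=(1-f)(p+qf),\qquad f(0)=0.
\end{equation}
Here $p$ and $q$ are the rates of external and internal influence. Equation~\eqref{eq:Bass} is a {\em compartmental} model. Behind it lies a {\em discrete} model, in which each of $M$ consumers adopts at a random time, at a rate that depends on the states of its peers in a social network. Since it is the compartmental model that is used in practice, one would like to know how far it can be from the discrete one.

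Niu~\cite{Niu} proved that on the homogeneous complete network, the discrete model converges to~\eqref{eq:Bass} as $M\to\infty$. Fibich, Golan, and Schochet~\cite{FGS} showed that the error is $O(1/M)$ uniformly in time, both on that network and on a complete network of $K$ homogeneous groups with positive external rates. Their proof uses the symmetry of the network to reduce the master equations. It treats $K$ as fixed, and for $K=1$ and $q\gg p$ it gives a bound of order $(q/p)^2/M$. They later proved monotone convergence on several symmetric networks with time-dependent rates~\cite{FGS2}. On general networks of homogeneous consumers, Fibich and Levin~\cite{FL} showed that the adoption level lies between that of the two-node network and $\fB$.

There is also a general theory of mean-field approximations of Markov processes on networks. Horv\'ath and Keliger~\cite{HK} obtained an error of order $d^{-1/2}$ on graphs of degree $d$, and Allmeier and Gast~\cite{AG} an error of order $1/M$ on dense heterogeneous networks. The closest work to ours is that of Keliger and R\'ath~\cite{KR}. They proved the sharp order $1/d$, and gave upper and lower bounds in terms of the largest edge weight and of the sum of the squared edge weights. These are estimates on bounded time intervals. Bounds that are uniform in time are available for models with a fixed number of compartments and an exponentially stable attractor~\cite{GBT}.

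In this paper we bound the error {\em on every network and for all times}. Rather than reduce the master equations, we construct supersolutions of the full system. Our contributions are as follows.
\begin{enumerate}
\item If every edge weight is at most $\delta$ times the external rate of the node that it leads to, the compartmental and discrete adoption levels satisfy
\[
\fd(t)\le \fc(t)\le \Big(1+\frac{\delta}{e}\Big)\fd(t),\qquad t\ge0
\]
(Theorem~\ref{thm:main}). This follows from a bound on all joint nonadoption probabilities. Both bounds are optimal for every $\delta$ when the rates may depend on time (Theorem~\ref{thm:optimal}).
\item We prove a second estimate, which holds for arbitrary rates (Theorem~\ref{thm:local}). It implies that the Bass formula is the limit along a sequence of undirected graphs if and only if the harmonic mean of the degrees tends to infinity, and it gives the exact order of the error (Theorem~\ref{thm:harmonic}).
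\item For $K$ groups, the error is at most $\frac{1}{e(M-1)}\max_{m,k}\frac{q_{m,k}}{p_k}$, whatever the number and sizes of the groups. For fixed parameters, the rate $1/M$ persists when some of the $p_k$ vanish (Theorem~\ref{thm:groups}).
\item Mild heterogeneity always slows down the diffusion in the compartmental model (Theorem~\ref{thm:het}). This was left open in~\cite{FGS}.
\end{enumerate}

\section{Discrete Bass model}

Consider $M<\infty$ nodes. Let $X_j(t)=1$ if node $j$ has adopted by time $t$, and $X_j(t)=0$ otherwise. Initially there are no adopters, adoption is irreversible, and a nonadopter $j$ adopts at the rate
\begin{equation}\label{eq:rate}
p_j(t)+\sum_{k=1}^M w_{k,j}(t)X_k(t).
\end{equation}
The rates $p_j$ and $w_{k,j}$ are nonnegative and piecewise continuous, and differential equations and inequalities are understood to hold almost everywhere. In the notation of~\cite{FGS}, $w_{k,j}=q_{k,j}/d_j$, where $d_j$ is the indegree of $j$. A {\em loop} $w_{j,j}$ has no effect on~\eqref{eq:rate}, but it will be convenient to allow loops.

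For a nonempty set $\Omega$ of nodes, let $[S_\Omega](t)$ be the probability that no node of $\Omega$ has adopted by time $t$. The expected fraction of adopters is
\[
\fd=1-\frac1M\sum_{j=1}^M[S_j].
\]
We write $p_\Omega:=\sum_{j\in\Omega}p_j$, $w_{k,\Omega}:=\sum_{j\in\Omega}w_{k,j}$, and $\Omega+k:=\Omega\cup\{k\}$.

\begin{lemma}[\cite{FG,FGS2}]\label{lem:master}
The probabilities $[S_\Omega]$ satisfy the master equations
\[
[S_\Omega]'=(\LL[S])_\Omega,\qquad [S_\Omega](0)=1,
\]
where
\[
(\LL V)_\Omega:=-p_\Omega V_\Omega+\sum_{k\notin\Omega}w_{k,\Omega}\,(V_{\Omega+k}-V_\Omega).
\]
\end{lemma}

Systems of this form obey a comparison principle.

\begin{lemma}\label{lem:comparison}
Let $\alpha_\Omega(t)$ and $\beta_{k,\Omega}(t)\ge0$ be piecewise continuous. Suppose that the locally Lipschitz functions $y_\Omega$ satisfy
\[
y_\Omega'\ge-\alpha_\Omega y_\Omega+\sum_{k\notin\Omega}\beta_{k,\Omega}\,y_{\Omega+k},\qquad y_\Omega(0)\ge0,
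\]
for all nonempty $\Omega$. Then $y_\Omega\ge0$. In particular, if $V'\ge\LL V$ and $V_\Omega(0)=1$ for all $\Omega$, then $[S_\Omega]\le V_\Omega$.
\end{lemma}

\begin{proof}
As in the top-down argument of~\cite{FGS2}, use downward induction on $|\Omega|$. The sum is empty or nonnegative, and so $y_\Omega\exp(\int_0^t\alpha_\Omega)$ is nondecreasing. For the last claim, take $y=V-[S]$.
\end{proof}

\subsection{Relation between discrete and compartmental models}

Replacing each $X_k$ in~\eqref{eq:rate} by its mean leads to the compartmental model of the network,
\begin{equation}\label{eq:comp}
u_j'=-u_j\Big(p_j+\sum_k w_{k,j}(1-u_k)\Big),\quad u_j(0)=1,\qquad
\fc:=1-\frac1M\sum_j u_j .
\end{equation}
This system is also known as the $N$-intertwined mean-field approximation~\cite{VOK}. If $p_j\equiv p$ and $\sum_kw_{k,j}\equiv q$, then $1-u_j\equiv\fB$. For $K$ homogeneous groups it reduces to $K$ equations, see Section~\ref{sec:groups}.

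In terms of $h_j:=-\log u_j$, system~\eqref{eq:comp} reads
\begin{equation}\label{eq:h}
h_j'=p_j+\sum_kw_{k,j}(1-e^{-h_k}),\qquad h_j(0)=0.
\end{equation}
The right-hand side is nondecreasing in every $h_k$, so subsolutions of~\eqref{eq:h} stay below supersolutions. Let $h_\Omega:=\sum_{j\in\Omega}h_j$ and $u_\Omega:=e^{-h_\Omega}=\prod_{j\in\Omega}u_j$. Then
\begin{equation}\label{eq:hOmega}
h_\Omega'=p_\Omega+I_\Omega+\sum_{k\notin\Omega}w_{k,\Omega}(1-u_k),
\qquad I_\Omega:=\sum_{k\in\Omega}w_{k,\Omega}(1-u_k).
\end{equation}
The term $I_\Omega$ is the source of the error: it lets the nodes of $\Omega$ influence each other even though none of them has adopted. The sign of the error is well known (cf.~\cite{FL}), and we recall the argument.

\begin{lemma}\label{lem:Harris}
If $k\notin\Omega$, then $u_k[S_\Omega]\le[S_{\Omega+k}]\le[S_\Omega]$. Moreover, $u_\Omega\le[S_\Omega]$.
\end{lemma}

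\begin{proof}
Construct the process from independent Poisson processes of rates $p_j$ on the nodes and $w_{k,j}$ on the edges. Nonadoption events are decreasing in these processes, so the Harris--FKG inequality~\cite[Chapter~20]{LP} gives $[S_{\Omega+k}]\ge[S_\Omega][S_k]$. By Lemma~\ref{lem:master} with $\Omega=\{j\}$, the functions $-\log[S_j]$ therefore form a subsolution of~\eqref{eq:h}. Hence $[S_j]\ge u_j$, and the claims follow.
\end{proof}

\section{General networks}\label{sec:general}

Let $\delta>0$. We call a network {\em $\delta$-admissible} if
\[
w_{k,j}(t)\le\delta\,p_j(t)\qquad\text{for all $k$, $j$, and $t$.}
\]
For example, the homogeneous complete network is $\delta$-admissible with $\delta=\frac{q}{p(M-1)}$. Define $\Psi_\delta:(0,1]\to(0,1]$ by
\begin{equation}\label{eq:Psi}
\Psi_\delta(e^{-H}):=\exp\Big(-\int_0^H\frac{dy}{1+\delta\gamma(y)}\Big),\qquad
\gamma(y):=\begin{cases}e^{y-1},&0\le y\le1,\\ y,&y\ge1.\end{cases}
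\end{equation}
Explicitly,
\[
\Psi_\delta(u)=\begin{cases}
\dfrac{\delta+eu}{\delta+e},& e^{-1}\le u\le1,\\[3mm]
\dfrac{1+\delta}{e+\delta}\Big(\dfrac{1+\delta}{1-\delta\log u}\Big)^{1/\delta},&0<u\le e^{-1}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
On any $\delta$-admissible network, for all $\Omega$ and all $t\ge0$,
\begin{equation}\label{eq:main}
u_\Omega(t)\le[S_\Omega](t)\le\Psi_\delta\big(u_\Omega(t)\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:ratio}
\fd\le\fc\le\Big(1+\frac\delta e\Big)\fd,\qquad 0\le\fc-\fd\le\frac{\delta}{e+\delta}.
\end{equation}
\end{theorem}

\begin{proof}
The lower bound in~\eqref{eq:main} is in Lemma~\ref{lem:Harris}. Write $\Psi=\Psi_\delta$ and $u=e^{-H}$. By~\eqref{eq:Psi},
\begin{equation}\label{eq:Psiprime}
u\Psi'(u)=\frac{\Psi(u)}{1+\delta\gamma(H)}.
\end{equation}
The function $\gamma$ is $C^1$, and satisfies $\gamma(y)\ge y$ and $\gamma'\le\gamma$. Hence
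\[
\frac{d}{dH}\log\Psi'(e^{-H})=\frac{\delta(\gamma-\gamma')}{1+\delta\gamma}\ge0,
\]
and so $\Psi$ is increasing and concave.

Let $V_\Omega:=\Psi(u_\Omega)$, so that $V_\Omega(0)=1$ and $V_\Omega'=-u_\Omega\Psi'(u_\Omega)\,h_\Omega'$. We estimate the terms of~\eqref{eq:hOmega} separately. Since $w_{k,\Omega}\le\delta p_\Omega$ and $1-u_k\le h_k$, we have $I_\Omega\le\delta p_\Omega h_\Omega\le\delta p_\Omega\gamma(h_\Omega)$. Thus, by~\eqref{eq:Psiprime},
\[
u_\Omega\Psi'(u_\Omega)\,(p_\Omega+I_\Omega)\le p_\Omega V_\Omega .
\]
For $k\notin\Omega$, concavity gives
\[
u_\Omega\Psi'(u_\Omega)\,(1-u_k)\le\Psi(u_\Omega)-\Psi(u_\Omega u_k)=V_\Omega-V_{\Omega+k}.
\]
Therefore $V'\ge\LL V$, and Lemma~\ref{lem:comparison} yields~\eqref{eq:main}.

Finally, $\Psi$ lies below its tangent line $\frac{\delta+eu}{\delta+e}$ at $u=1$. Hence $1-[S_j]\ge\frac{e}{e+\delta}(1-u_j)$, and averaging over $j$ gives~\eqref{eq:ratio}.
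\end{proof}

\subsection{Optimality}

Neither the function $\Psi_\delta$ nor the factor $1+\delta/e$ can be improved.

\begin{theorem}\label{thm:optimal}
Let $\delta>0$ and $0<u<1$. Then
\[
\sup\big\{[S_\Omega](t):u_\Omega(t)=u\big\}=\Psi_\delta(u),\qquad
\sup\Big\{\frac{\fc(t)}{\fd(t)}:\fd(t)>0\Big\}=1+\frac\delta e .
\]
The suprema are over all sets $\Omega$, all times $t$, and all $\delta$-admissible networks with piecewise constant rates and no loops.
\end{theorem}

In the proof, a ``network'' always means one of this kind. For $x\ge0$, let $u_j^x=e^{-h_j^x}$ be the solution of~\eqref{eq:comp} with every $p_j$ replaced by $(1+\delta x)p_j$. This is what the compartmental model predicts if some outside nodes influence each $j$ at the maximal rate $\delta p_j$, and the model counts $x$ adopters among them. If in fact none of them has adopted, the discrete model is unchanged. We measure the largest possible discrepancy by
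\[
\sigma(x):=\inf\frac{1-[S_j](T)}{1-u_j^x(T)},
\]
where the infimum is over all networks, nodes $j$, and times $T$ with $u_j^x(T)<1$. The function $\sigma$ is nonnegative and nonincreasing. Taking a single node and $T\to0$ gives
\begin{equation}\label{eq:single}
\sigma(x)\le\frac1{1+\delta x}.
\end{equation}
The next lemma builds new networks out of nearly extremal ones. It is proved in Section~\ref{sec:construction}.

\begin{lemma}\label{lem:construction}
Let $x\ge0$ and $H,\varepsilon>0$.
\begin{enumerate}
\item[(a)] There are a network, a node $o$, and a time $T$ such that
\[
h_o^x(T)=H,\qquad -\log[S_o](T)\le\int_0^H\sigma(x+1-e^{-y})\,dy+\varepsilon .
\]
\item[(b)] There are a network, a set $\Omega$, and a time $T$ such that
\[
h_\Omega^x(T)=H,\qquad -\log[S_\Omega](T)\le\int_0^H\sigma(x+y)\,dy+\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
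We first show that
\begin{equation}\label{eq:sigma}
\sigma(x)\le\frac1{1+\delta\gamma(x)},\qquad x\ge0.
\end{equation}
For $x\ge1$ this is~\eqref{eq:single}. For any $x\ge0$ and $0<z<1$, use the network of Lemma~\ref{lem:construction}(a) with $1-e^{-H}=z$ in the definition of $\sigma(x)$. Letting $\varepsilon\to0$ and substituting $s=1-e^{-y}$, we get
\[
\int_0^z\frac{\sigma(x)}{1-\sigma(x)s}\,ds=-\log\big(1-\sigma(x)z\big)\le\int_0^z\frac{\sigma(x+s)}{1-s}\,ds .
\]
Subtract both sides from $\int_0^z\frac{\sigma(x)}{1-s}\,ds$. Since $\sigma$ is nonincreasing and $0\le\sigma\le1$, it follows that
\begin{equation}\label{eq:dini}
\begin{aligned}
\int_0^z\big(\sigma(x)-\sigma(x+s)\big)\,ds
&\le\int_0^z\frac{\sigma(x)(1-\sigma(x))\,s}{(1-s)(1-\sigma(x)s)}\,ds\\
&\le\sigma(x)\big(1-\sigma(x)\big)\frac{z^2}{2(1-z)^2}.
\end{aligned}
\end{equation}
The left-hand side is at least $\frac z2\big(\sigma(x)-\sigma(x+\frac z2)\big)$, and for $z\le\frac12$ the right-hand side is at most $z^2/2$. Hence $\sigma$ is Lipschitz continuous. Letting $z\to0$ in~\eqref{eq:dini} at points of differentiability gives
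\[
\sigma'\ge-\sigma(1-\sigma)\qquad\text{almost everywhere.}
\]
The function $\sigma_*(x):=(1+\delta e^{x-1})^{-1}$ satisfies this relation with equality, so $(\sigma-\sigma_*)'\ge-|\sigma-\sigma_*|$. If $\sigma>\sigma_*$ at some point of $[0,1)$, then $\sigma(1)>\sigma_*(1)=\frac1{1+\delta}$, which contradicts~\eqref{eq:single}. This proves~\eqref{eq:sigma}.

The first claim of the theorem follows from Lemma~\ref{lem:construction}(b) with $x=0$ and $H=-\log u$, together with~\eqref{eq:Psi}, \eqref{eq:main}, and~\eqref{eq:sigma}.

For the second claim, choose by~\eqref{eq:sigma} a network, a node $j$, and a time $T$ such that $A:=1-[S_j](T)$ and $B:=1-u_j(T)>0$ satisfy $A/B\le\frac{e}{e+\delta}+\varepsilon$. Run $R$ disjoint copies of this network until time $T$, and then set their rates to zero. Add $R'$ new nodes whose rates vanish until time $T$. During $[T,T+1]$, give each new node the external rate $\beta/(\delta R)$, and let each copy of $j$ influence it at the rate $\beta/R$. A new node adopts by time $T+1$ with probability at most $\beta\big(A+\frac1{\delta R}\big)$, whereas its adoption level in~\eqref{eq:comp} is at least $1-e^{-\beta B}$. Letting $R'\to\infty$, then $R\to\infty$, and then $\beta\to0$ shows that the supremum is at least $B/A$. Since $\varepsilon$ is arbitrary, the claim follows from~\eqref{eq:ratio}.
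\end{proof}

\subsection{Proof of Lemma~\ref{lem:construction}}\label{sec:construction}

Fix integers $n$ and $R$, and let $\eta:=H/n$. Introduce {\em target} nodes $o_1,\dots,o_n$. In case~(a) they are all the same node $o$, and in case~(b) they are distinct. Let $\Omega$ be the set of targets, and let
\[
x_i:=\begin{cases}x+1-e^{-(i-1)\eta}&\text{in case (a)},\\ x+(i-1)(1-e^{-\eta})&\text{in case (b)}.\end{cases}
\]
For each $i$, choose a network $\Net_i$, a node $j_i$, and a time $T_i$ such that
\[
A_i:=1-[S_{j_i}](T_i),\qquad B_i:=1-u_{j_i}^{x_i}(T_i)>0,\qquad \frac{A_i}{B_i}\le\sigma(x_i)+\frac1n .
\]

The new network consists of $\Omega$ and of $R$ disjoint copies of each $\Net_i$. It runs in $n$ consecutive stages, the last of which ends at time $T$. Stage $i$ has two parts, and all rates that are not mentioned are zero.
\begin{itemize}
\item The first part has length $T_i$. The copies of $\Net_i$ run with their own rates, shifted in time. In addition, every target influences every node $j$ of these copies at the rate $\delta p_j$.
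\item The second part has length $1$. The target $o_i$ has the external rate $\beta_i/(\delta R)$, and each of the $R$ copies of $j_i$ influences it at the rate $\beta_i/R$, where
\[
\beta_i:=\eta\Big(B_i+\frac{1+\delta x}{\delta R}\Big)^{-1}\le\frac{\eta}{B_i}.
\]
\end{itemize}
This network is $\delta$-admissible and has no loops.

Consider first the solution $u^x$. We claim that stage $i$ increases $h^x_{o_i}$ by exactly~$\eta$. If this holds for the earlier stages, then $x+\sum_{k\in\Omega}(1-u_k^x)=x_i$ throughout the first part of stage $i$. The external influence and the targets then contribute together $(1+\delta x_i)p_j$ to the rate of a node $j$ in a copy of $\Net_i$. Hence each copy of $j_i$ ends the first part with $1-u^x=B_i$, and the claim follows from the choice of $\beta_i$. Thus $h_\Omega^x(T)=H$.

Consider now the discrete model, and condition on the event that no target has adopted before stage $i$. The copies of $\Net_i$ begin this stage with no adopters, and the targets exert no influence during its first part. Therefore the number $Y$ of copies of $j_i$ that adopt has mean $RA_i$. By Jensen's inequality, the conditional probability that no target adopts in stage $i$ is
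\[
\E\exp\Big(-\frac{\beta_i}{\delta R}-\frac{\beta_iY}{R}\Big)\ge\exp\Big(-\frac{\beta_i}{\delta R}-\beta_iA_i\Big).
\]
Multiplying over the stages gives
\[
-\log[S_\Omega](T)\le\eta\sum_{i=1}^n\sigma(x_i)+\frac Hn+\frac{\eta}{\delta R}\sum_{i=1}^n\frac1{B_i}.
\]
Since $\sigma$ is monotone, it is Riemann integrable, and in both cases $\eta\sum_i\sigma(x_i)$ converges to the required integral as $n\to\infty$. The lemma follows by choosing first $n$ and then $R$ sufficiently large. \qed

\subsection{Time-independent rates}

The networks in Theorem~\ref{thm:optimal} have time-dependent rates. Restricting to constant rates can improve the constant $1/e$ only slightly.

\begin{example}\label{ex:constant}
Take a complete network of $n$ nodes with $p_j=1/n$ and $w_{k,j}=\delta/n$. Add $R'$ new nodes with external rate $\beta/\delta$, and let each of the $n$ original nodes influence each new node at the rate $\beta$. This network is $\delta$-admissible. As $R'\to\infty$, both $\fd$ and $\fc$ tend to the corresponding adoption levels of a new node.

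Next let $n\to\infty$. The number of adopters among the original nodes converges to the pure birth process $Y(t)$ with birth rate $1+\delta Y$ and $Y(0)=0$. Its compartmental counterpart converges to $y(t):=\E Y(t)=(e^{\delta t}-1)/\delta$. For a new node, in the limit,
\[
[S](t)=\E\exp\Big(-\frac{\beta t}\delta-\beta\int_0^tY\Big),\qquad
u(t)=\exp\Big(-\frac{\beta t}\delta-\beta\int_0^ty\Big).
\]
By the classical limit theorem for the Yule process with immigration, $Y(t)/y(t)$ converges almost surely to a Gamma variable $W$ with mean $1$ and shape $1/\delta$. Choose $\beta$ so that $\beta\int_0^ty=H$, and let $t\to\infty$. Then $u\to e^{-H}$ and $[S]\to\E e^{-HW}=(1+\delta H)^{-1/\delta}$. Hence $\fc/\fd$ can be made arbitrarily close to
\[
\frac{1-e^{-H}}{1-(1+\delta H)^{-1/\delta}}=1+\frac{H^2}{2(e^H-1)}\,\delta+O(\delta^2),\qquad\delta\to0.
\]
For $H=1.6$, the coefficient of $\delta$ exceeds $0.323$.
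\end{example}

\section{Networks with arbitrary rates}\label{sec:local}

The parameter $\delta$ is determined by the worst edge. It is large if even one node has a strong peer, and infinite if a node that has peers has no external influence. We now give an estimate in which each node contributes only to the extent that it affects the others.

Let $w_j^*:=\max_kw_{k,j}$ and $\kappa_k:=(1-e^{-h_k})/h_k$, with $\kappa_k:=1$ when $h_k=0$. Let $g_j,r_j\ge0$ be the solutions of the linear equations
\begin{subequations}\label{eq:gr}
\begin{align}
g_j'&=w_j^*+\sum_kw_{k,j}\kappa_k\,g_k, & g_j(0)&=0,\\
r_j'&=\sum_kw_{k,j}\kappa_k\,(r_k+h_kg_j+h_jg_k), & r_j(0)&=0.
\end{align}
\end{subequations}

\begin{theorem}\label{thm:local}
On any network without loops, $u_j\le[S_j]\le u_je^{r_j}$. Moreover, if $h_j(t)\to\infty$ as $t\to\infty$, then
\begin{equation}\label{eq:local}
\sup_{t\ge0}\big([S_j](t)-u_j(t)\big)\le\int_0^\infty r_j\,e^{-h_j}h_j'\,dt .
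\end{equation}
\end{theorem}

\begin{proof}
Let $D_\Omega:=\log([S_\Omega]/u_\Omega)$, and for $k\notin\Omega$ let $\Delta_{k,\Omega}:=D_{\Omega+k}-D_\Omega$. By Lemma~\ref{lem:Harris}, $D_\Omega\ge0$ and $0\le\Delta_{k,\Omega}\le h_k$. By Lemma~\ref{lem:master} and~\eqref{eq:hOmega},
\[
D_\Omega'=I_\Omega+\sum_{k\notin\Omega}w_{k,\Omega}\,u_k\big(e^{\Delta_{k,\Omega}}-1\big).
\]
On $[0,h_k]$, the convex function $\Delta\mapsto u_k(e^\Delta-1)$ lies between its tangent $u_k\Delta$ and its chord $\kappa_k\Delta$. Therefore
\begin{equation}\label{eq:D}
I_\Omega+\sum_{k\notin\Omega}w_{k,\Omega}u_k\Delta_{k,\Omega}\le D_\Omega'\le I_\Omega+\sum_{k\notin\Omega}w_{k,\Omega}\kappa_k\Delta_{k,\Omega}.
\end{equation}

Let $g_\Omega:=\sum_{j\in\Omega}g_j$ and
\[
V_\Omega:=\sum_{j\in\Omega}r_j+\sum_{\substack{i,j\in\Omega\\ i\ne j}}h_ig_j,
\qquad\text{so that}\qquad V_{\Omega+k}-V_\Omega=r_k+h_kg_\Omega+h_\Omega g_k
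\]
for $k\notin\Omega$. By~\eqref{eq:h}, $h_j'\ge\sum_kw_{k,j}\kappa_kh_k$. Together with~\eqref{eq:gr}, this gives
\begin{align*}
V_\Omega'&=\sum_{j\in\Omega}\Big(r_j'+h_j'(g_\Omega-g_j)+g_j'(h_\Omega-h_j)\Big)\\
&\ge\sum_{j\in\Omega}w_j^*(h_\Omega-h_j)+\sum_{k=1}^Mw_{k,\Omega}\kappa_k(r_k+h_kg_\Omega+h_\Omega g_k)\\
&\ge I_\Omega+\sum_{k\notin\Omega}w_{k,\Omega}\kappa_k(V_{\Omega+k}-V_\Omega).
\end{align*}
In the last step we used $w_{j,j}=0$ and $1-u_k\le h_k$, and dropped the nonnegative terms with $k\in\Omega$. By~\eqref{eq:D}, Lemma~\ref{lem:comparison} applies to $V-D$. Hence $D_j\le V_j=r_j$, which is the first claim.

Since $h_j'-D_j'=-[S_j]'/[S_j]\ge0$ and $[S_j]\ge u_j$,
\[
\big([S_j]-u_j\big)'=-[S_j](h_j'-D_j')+u_jh_j'\le u_jD_j' .
\]
Integrating by parts and using $D_j\le r_j$, we get
\[
[S_j](t)-u_j(t)\le u_j(t)r_j(t)+\int_0^tr_j\,e^{-h_j}h_j'\,ds .
\]
Because $r_j$ is nondecreasing and $h_j\to\infty$, the first term is at most $\int_t^\infty r_je^{-h_j}h_j'\,ds$. This proves~\eqref{eq:local}.
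\end{proof}

\section{Homogeneous networks}\label{sec:hom}

In this section the rates are constant, there are no loops, and
\begin{equation}\label{eq:hom}
p_j\equiv p>0,\qquad \sum_kw_{k,j}\equiv q>0 .
\end{equation}
Then $u_j$, $h_j$, and $\kappa_j$ do not depend on $j$, and we omit the index. We have $1-u=\kappa h=\fB$ and $h'=p+q\kappa h$. Let $\fd^{\rm complete}(t;M)$ denote the adoption level on the complete network, where $w_{k,j}=\frac q{M-1}$ for $k\ne j$.

For a given largest edge weight, the worst network in this class can be identified exactly. The case $d=1$ of~\eqref{eq:clique} is due to Fibich and Levin~\cite{FL}.

\begin{theorem}\label{thm:clique}
Assume~\eqref{eq:hom}, and let $w_{k,j}\le q/d$ for a positive integer $d$. Then
\begin{equation}\label{eq:clique}
\fd^{\rm complete}(t;d+1)\le\fd(t)\le\fB(t),\qquad t\ge0,
\end{equation}
and
\[
\fB(t)-\fd(t)\le\frac{q}{q+epd}\,\fB(t),\qquad t\ge0 .
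\]
\end{theorem}

\begin{proof}
All but the first inequality follow from Theorem~\ref{thm:main} with $\delta=q/(pd)$. Let $s_n$ be the probability that $n$ given nodes of the complete network with $d+1$ nodes are nonadopters. Then $s_{d+1}'=-(d+1)ps_{d+1}$, and for $n\le d$,
\[
s_n'=-nps_n-nq\Big(1-\frac{n-1}d\Big)(s_n-s_{n+1}),\qquad s_n\ge s_{n+1}.
\]
On the given network, $\sum_{k\notin\Omega}w_{k,\Omega}\ge nq(1-\frac{n-1}d)$ whenever $|\Omega|=n$. Hence $V_\Omega:=s_{\min(|\Omega|,d+1)}$ satisfies $V'\ge\LL V$, and $[S_j]\le s_1$ by Lemma~\ref{lem:comparison}.
\end{proof}

\subsection{Convergence and rate of convergence on undirected graphs}

Consider an undirected graph with degrees $d_j\ge1$. As in~\cite{FGS}, let $w_{k,j}=q/d_j$ if $k$ and $j$ are adjacent, and $w_{k,j}=0$ otherwise. Theorem~\ref{thm:clique} bounds the error in terms of the minimal degree. The true order of the error is governed by the harmonic mean $d_{\rm H}$ of the degrees,
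\[
\frac1{d_{\rm H}}:=\frac1M\sum_{j=1}^M\frac1{d_j}.
\]
Note that $q^2/d_{\rm H}=\frac1M\sum_{k,j}w_{k,j}^2$ is the quantity that appears in the finite-time estimates of~\cite{KR}.

\begin{theorem}\label{thm:harmonic}
On every undirected graph without isolated nodes,
\begin{equation}\label{eq:harmonic}
\frac{q^2}{100(p+q)^2}\,\frac1{d_{\rm H}}\le\sup_{t\ge0}\big(\fB(t)-\fd(t)\big)\le\frac{4q^2}{p(2p+q)}\,\frac1{d_{\rm H}} .
\end{equation}
In particular, for fixed $p$ and $q$, $\fd\to\fB$ along a sequence of graphs if and only if $d_{\rm H}\to\infty$.
\end{theorem}

\begin{proof}
We begin with the upper bound. Let $P_{j,k}:=w_{k,j}/q$ and $v_j:=1/d_j$, so that $w^*=qv$, and let $\langle a\rangle:=\frac1M\sum_ja_j$. The matrix $P$ is that of the simple random walk, so it is a contraction for the inner product $(a,b):=\frac1M\sum_jd_ja_jb_j$. Therefore
\[
\langle P^nv\rangle=(v,P^nv)\le(v,v)=\frac1{d_{\rm H}},\qquad n\ge0 .
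\]
Equations~\eqref{eq:gr} read $g'=qv+q\kappa Pg$ and $r'=q\kappa(Pr+hg+hPg)$. Hence the continuous functions $G:=\sup_{n\ge0}\langle P^ng\rangle$ and $\Lambda:=\sup_{n\ge0}\langle P^nr\rangle$ satisfy
\[
G(t)\le\int_0^t\Big(\frac q{d_{\rm H}}+q\kappa G\Big)ds,\qquad
\Lambda(t)\le\int_0^tq\kappa\,(\Lambda+2hG)\,ds .
\]
Let $\bar\delta:=q/(pd_{\rm H})$. The function $\bar\delta h$ satisfies the first relation with equality, so $G\le\bar\delta h$ by Gronwall's inequality. Let $c:=2q/(2p+q)$. Since $\kappa h\le1$, we have $c(2p+q\kappa h)\ge2q\kappa h$, and thus
\[
(ch^2)'=2ch(p+q\kappa h)\ge q\kappa\,(ch^2+2h^2).
\]
Gronwall's inequality now gives $\langle r\rangle\le\Lambda\le c\bar\delta h^2$. Averaging~\eqref{eq:local} over $j$, we obtain
\[
\sup_{t\ge0}(\fB-\fd)\le c\bar\delta\int_0^\infty h^2e^{-h}\,dh=2c\bar\delta,
\]
which is the upper bound.

For the lower bound, let $\theta:=q/(p+q)$, and define $t_1$ and $t_2$ by $h(t_1)=1$ and $h(t_2)=2$. Since $h'\le p+q$,
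\[
\int_0^{t_1}q(1-u)\,dt\ge\theta\int_0^1(1-e^{-h})\,dh=\frac\theta e,\qquad
\int_{t_1}^{t_2}qu\,dt\ge\theta\int_1^2e^{-h}\,dh\ge0.23\,\theta .
\]
If $k$ is adjacent to $j$, then by~\eqref{eq:D}, $D_{\{j,k\}}'\ge I_{\{j,k\}}\ge q(1-u)/d_j$. Thus $D_{\{j,k\}}\ge\theta/(ed_j)$ for $t\ge t_1$. Using~\eqref{eq:D} again,
\[
D_j'\ge qu\Big(\frac{\theta}{ed_j}-D_j\Big),\qquad t\ge t_1 .
\]
Since $D_j(t_1)\ge0$ and $0<\theta<1$, it follows that
\[
D_j(t_2)\ge\frac{\theta}{ed_j}\big(1-e^{-0.23\theta}\big)\ge\frac{0.205\,\theta^2}{ed_j}.
\]
Therefore $[S_j](t_2)-u(t_2)\ge e^{-2}D_j(t_2)\ge\theta^2/(100d_j)$. The time $t_2$ depends only on $p$ and $q$, so averaging over $j$ completes the proof.
\end{proof}

On the complete network $d_{\rm H}=M-1$, and~\eqref{eq:harmonic} contains the rate $1/M$ of~\cite{FGS} together with a matching lower bound.

\section{Heterogeneous network with $K$ homogeneous groups}\label{sec:groups}

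\subsection{Description of the model}

Following~\cite{FGS}, we divide $M\ge2$ nodes into $K$ groups of sizes $M_1,\dots,M_K\ge1$. A node of group $k$ has the constant external rate $p_k\ge0$, and every adopter of group $m$ influences it at the constant rate $\frac{q_{m,k}}{M-1}\ge0$. For proportions $a_k>0$ with $\sum_ka_k=1$, the heterogeneous compartmental Bass model is
\begin{equation}\label{eq:groups}
f_k'=(a_k-f_k)\Big(p_k+\sum_{m=1}^Kq_{m,k}f_m\Big),\quad f_k(0)=0,\qquad
\fB^{\rm heter}:=\sum_{k=1}^Kf_k .
\end{equation}

\subsection{Convergence and rate of convergence}

\begin{theorem}\label{thm:groups}
\
\begin{enumerate}
\item[(a)] Let $p_k>0$ and $a_k=M_k/M$ for all $k$. Then, for any $K\le M$,
\[
\sup_{t\ge0}\big|\fB^{\rm heter}(t)-\fd(t)\big|\le\frac1{e(M-1)}\max_{m,k}\frac{q_{m,k}}{p_k}.
\]
\item[(b)] Fix $K$, $p_k\ge0$, $q_{m,k}\ge0$, and $a_k>0$, and let $M_k/M-a_k=O(1/M)$. Then
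\[
\sup_{t\ge0}\big|\fB^{\rm heter}(t)-\fd(t)\big|=O\Big(\frac1M\Big),\qquad M\to\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The functions $H_k:=-\log(1-f_k/a_k)$ satisfy
\begin{equation}\label{eq:H}
H_k'=p_k+\sum_ma_mq_{m,k}(1-e^{-H_m}),\qquad H_k(0)=0.
\end{equation}
By symmetry, the solution of~\eqref{eq:h} is constant on each group. We denote its value on group $k$ by $h_k$.

(a) Let $\delta:=\frac1{M-1}\max_{m,k}q_{m,k}/p_k$. If $\delta=0$, the two models coincide. Otherwise, give every node of group $k$ a loop of weight $\frac{q_{k,k}}{M-1}$. The discrete model is unchanged, the network is $\delta$-admissible, and
\[
h_k'=p_k+\Big(1+\frac1{M-1}\Big)\sum_ma_mq_{m,k}(1-e^{-h_m}).
\]
The term that carries the factor $\frac1{M-1}$ lies between $0$ and $\delta p_k$. Hence $h\ge H$, and $h$ is a subsolution of~\eqref{eq:H} with $p_k$ replaced by $(1+\delta)p_k$. The function $(1+\delta)H$ is a supersolution of that system, because $1-e^{-(1+\delta)y}\le(1+\delta)(1-e^{-y})$. Thus $H_k\le h_k\le(1+\delta)H_k$, and
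\[
0\le e^{-H_k}-e^{-h_k}\le\delta H_ke^{-H_k}\le\frac\delta e .
\]
Therefore $\fB^{\rm heter}$ lies in the interval $[\fc-\delta/e,\fc]$. By Theorem~\ref{thm:main}, so does $\fd$.

(b) We now use the network without loops. Then $h$ satisfies~\eqref{eq:H} with $a_m$ replaced by
\[
\frac{M_m-\mathbf 1_{m=k}}{M-1}=a_m+O\Big(\frac1M\Big).
\]
Call a group {\em active} if its external rate is positive, or if it can be reached from such a group by a chain of positive $q_{m,k}$. The other groups never adopt in any of the models, so we consider only the active ones. Below, $c$ and $C$ are positive constants that do not depend on $t$ or on large $M$.

The functions $h_k$ and $H_k$ are nondecreasing. Hence so are their derivatives, and they are convex. Moreover, $h_k(1)\to H_k(1)>0$ as $M\to\infty$. Thus
\[
h_k(t),\,H_k(t)\ge ct\quad\text{for }t\ge1,\qquad 0\le h_k'\le C .
\]
It follows that $\kappa_k\le C/(1+t)$. Since $w_j^*\le C/M$ and $\sum_kw_{k,j}\le C$, Gronwall's inequality applied to the two equations~\eqref{eq:gr} in turn gives $g_j,r_j\le C(1+t)^C/M$. By~\eqref{eq:local}, $\sup_t(\fc-\fd)\le C/M$.

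Finally, $\rho:=\max_k|h_k-H_k|$ satisfies $\rho(t)\le Ct/M+C\int_0^te^{-cs}\rho(s)\,ds$, and so $\rho(t)\le Ct/M$. Hence $|e^{-h_k}-e^{-H_k}|\le Cte^{-ct}/M$. Since $M_k/M-a_k=O(1/M)$, we conclude that $\sup_t|\fc-\fB^{\rm heter}|\le C/M$.
\end{proof}

The numerical illustration of the rate $1/M$ for $K$ groups in~\cite{FGS} has $p_1=0$. It lies outside the hypotheses of the theorem proved there, and is covered by part~(b).

\section{Effect of heterogeneity}

The heterogeneity in~\eqref{eq:groups} is called {\em mild} if $q_{m,k}=q_k$ for all $m$. Let $\bar p:=\sum_ka_kp_k$ and $\bar q:=\sum_ka_kq_k$. It was proved in~\cite{FGS} that mild heterogeneity slows down the diffusion when $\{p_k\}$ and $\{q_k\}$ are ordered in the same way, and it was asked whether this assumption can be dropped. It can.

\begin{theorem}\label{thm:het}
Assume that $q_{m,k}=q_k$, that $\bar p>0$, and that the pairs $(p_k,q_k)$ are not all equal. Then
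\[
\fB^{\rm heter}(t)<\fB(t;\bar p,\bar q),\qquad 0<t<\infty .
\]
\end{theorem}

\begin{proof}
Let $F(t):=\int_0^t\fB^{\rm heter}$ and $F_0(t):=\int_0^t\fB(\,\cdot\,;\bar p,\bar q)$. By~\eqref{eq:groups}, $a_k-f_k=a_ke^{-p_kt-q_kF}$. Jensen's inequality therefore gives
\begin{equation}\label{eq:Jensen}
F'=1-\sum_ka_ke^{-p_kt-q_kF}\le1-e^{-\bar pt-\bar qF},
\end{equation}
whereas $F_0'=1-e^{-\bar pt-\bar qF_0}$. Hence $F\le F_0$, and then $F'\le F_0'$ by~\eqref{eq:Jensen}.

If $\bar q=0$, the inequality in~\eqref{eq:Jensen} is strict for all $t>0$, and we are done. Let $\bar q>0$. Since $F\sim\bar pt^2/2$ as $t\to0$, the exponents $p_kt+q_kF$ are not all equal for small $t>0$, so~\eqref{eq:Jensen} is strict there. As $F_0-F$ is nondecreasing, it is positive for all $t>0$. By~\eqref{eq:Jensen}, $F'<F_0'$ for all $t>0$.
\end{proof}

\section{Discussion}

The method of~\cite{FGS} passes to an infinite limit system, which is solved exactly by a product ansatz. On a finite network, the product $u_\Omega$ fails to solve the master equations only through the term $I_\Omega$. Our two estimates absorb this term in different ways.
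\begin{enumerate}
\item In Theorem~\ref{thm:main}, the product is composed with a concave function. Concavity takes care of all edges that enter $\Omega$ from outside, regardless of their total weight, and the external influence on $\Omega$ compensates for $I_\Omega$. This is why the bound depends neither on time nor on the total influence on a node.
\item In Theorem~\ref{thm:local}, taking logarithms turns the master equations into linear inequalities. These have a supersolution that involves only single nodes and pairs.
\end{enumerate}
Both arguments use the irreversibility of adoption and the additivity of influences. The finite-time estimates of~\cite{AG,HK,KR} apply to a much wider class of processes.

One question that remains open is the best constant for time-independent rates. Let $c_*$ be the smallest number such that $\fc\le(1+c_*\delta)\fd$ for all $\delta$ and all $\delta$-admissible networks with constant rates. Theorem~\ref{thm:main} and Example~\ref{ex:constant} show that $0.323<c_*\le1/e$, but we have not determined its value.

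\end{document}
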